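\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}: }
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}

\begin{document}

\title{A Short Proof of the Characterization of\\ Equimatchable Even-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification of equimatchable regular graphs was completed in 2024 by Zhao, Zheng, Dong, Li and Ma. They showed that for each even $r\ge 6$ there is only one connected equimatchable $r$-regular graph of odd order with independence number at least $3$. We give a short proof of their theorem. It relies on Hall's theorem, Tutte's theorem and Gallai's lemma, and assumes no earlier result on equimatchable graphs.
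\end{abstract}

\section{Introduction}

Graphs are finite and simple. Let $G=(V,E)$ be a graph. For $X\subseteq V$, we write $G[X]$ for the subgraph induced by $X$, $N(X)$ for the set of vertices having a neighbor in $X$, and $\partial(X)$ for the set of edges with exactly one end in $X$. The independence number of $G$ is denoted by $\alpha(G)$. We identify a component with its vertex set, and call it \emph{odd} if its order is odd.

A matching $M$ \emph{covers} the set $V(M)$ of ends of its edges and \emph{misses} all other vertices. It \emph{isolates} a vertex $v$ if it misses $v$ and covers $N(v)$. The graph $G$ is \emph{equimatchable} if every maximal matching is maximum, and \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching.

Sumner \cite{Sumner} showed in 1979 that $K_{2t}$ and $K_{t,t}$ are the only connected equimatchable graphs with a perfect matching. The general structure theory is due to Lesk, Plummer and Pulleyblank \cite{Lesk}. Among regular graphs, the cubic case was settled by Kawarabayashi, Plummer and Saito \cite{KPS}. Akbari, Ghodrati, Hosseinzadeh and Iranmanesh \cite{Akbari} settled the $4$-regular case and proved the following.

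\begin{theorem}[\cite{Akbari}]\label{akbari}
A connected equimatchable $r$-regular graph is $K_{r+1}$ or $K_{r,r}$ if its order is even, and is factor-critical if its order is odd.
\end{theorem}

The vertices missed by a maximal matching are independent, so every graph of odd order with $\alpha(G)\le 2$ is equimatchable (see Eiben and Kotrb\v{c}\'{\i}k \cite{Eiben1}). This leaves the case of odd order, even $r\ge6$ and $\alpha(G)\ge3$, which was solved by Zhao, Zheng, Dong, Li and Ma \cite{Zhao}. For even $r$, take $r/2$ disjoint edges of $K_{r,r}$, subdivide each of them once, and identify the $r/2$ new vertices to a single vertex $u$. The resulting $r$-regular graph is denoted by $F_r$.

\begin{theorem}[\cite{Zhao}]\label{main}
If $r\ge 6$ is even and $G$ is a connected equimatchable $r$-regular graph of odd order with $\alpha(G)\ge 3$, then $G\cong F_r$.
\end{theorem}

The proof in \cite{Zhao}, which is the only earlier proof we know of, decomposes $G$ by means of a maximum independent set and a maximum matching. A long analysis of the parts shows that $G-u$ is a balanced bipartite graph for some vertex $u$, and a further lemma with eight claims then identifies $G$.

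In this article, we prove Theorem~\ref{main} without that decomposition. Call a nonempty independent set $A$ \emph{tight} if
\[
|N(A)|\le |A|+1 .
\]
For example, each side of the original $K_{r,r}$ is tight in $F_r$. The main idea is to apply Tutte's theorem to two nonadjacent vertices which together have as few neighbors as possible. This choice forces the odd components supplied by the theorem to be single vertices, and these form a tight set.

From now on, $r\ge 6$ is a fixed even integer, and $\G$ is the class of graphs satisfying the hypotheses of Theorem~\ref{main}. Section~\ref{sec2} contains three preliminary facts, which are known in substance and are reproved here. In Section~\ref{sec3} we find a tight set, and then one of size exactly $r$. In Section~\ref{sec4} we show that such a set determines the graph.

\section{Properties of graphs in $\G$}\label{sec2}

The following classical results (see \cite{LP}) are the only ones we use without proof.

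\begin{theorem}\label{classical}
Let $G=(V,E)$ be a graph.
\begin{enumerate}
\item \textup{(Hall)} If $X,Y\subseteq V$ are disjoint and $|N(Z)\cap Y|\ge |Z|$ for all $Z\subseteq X$, then $X$ can be matched into $Y$.
\item \textup{(Tutte)} If $G$ has no perfect matching, then $G-Z$ has more than $|Z|$ odd components for some $Z\subseteq V$.
\item \textup{(Gallai)} If $G$ is connected and each vertex is missed by some maximum matching, then $G$ is factor-critical.
\end{enumerate}
\end{theorem}

We need Tutte's theorem in its standard form for matchings that cover a prescribed set, which for us is a neighborhood.

\begin{lemma}\label{tutte}
Let $T$ be an independent set of a graph $G$. If no matching isolates all vertices of $T$, then there is a set $S\supseteq T$ such that at least $|S|-|T|+1$ odd components of $G-S$ are contained in $N(T)$.
\end{lemma}

\begin{proof}
Let $h$ be the order of $G-T$. Form $H$ from $G-T$ by adding a clique $K$ of $h$ new vertices, each joined to all vertices of $G-T$ outside $N(T)$. A perfect matching of $H$ would cover $N(T)$ by edges of $G-T$, so $H$ has none. Since $H$ has even order $2h$, Tutte's theorem and parity give a set $Z$ such that $H-Z$ has at least $|Z|+2$ odd components. Then $|Z|<h$, so $K\not\subseteq Z$, and all vertices of $H-Z$ outside $N(T)$ lie in one component. Hence at least $|Z|+1$ odd components of $H-Z$ are contained in $N(T)$. They are components of $G-S$ for $S=T\cup(Z\setminus K)$.
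\end{proof}

In an $r$-regular graph, each vertex of a set $X$ has at least $r+1-|X|$ neighbors outside $X$. Thus
\begin{equation}\label{cut}
|\partial(X)|\ge |X|(r+1-|X|)=r+(|X|-1)(r-|X|).
\end{equation}

The next statement is the odd case of Theorem~\ref{akbari}, together with a well-known consequence (compare \cite[Lemma 6]{Deniz}).

\begin{proposition}\label{two}
Every $G\in\G$ is factor-critical. Consequently, each maximal matching of $G$ misses exactly one vertex, and no matching of $G$ isolates two vertices.
\end{proposition}

\begin{proof}
Suppose that some vertex $v$ is isolated by no matching. By Lemma~\ref{tutte}, there are a set $S\ni v$ and $|S|$ odd components of $G-S$ contained in $N(v)$. Each has fewer than $r$ vertices, as $r$ is even. By (\ref{cut}), each sends at least $r$ edges to $S$, and more than $r$ unless it is a single vertex. The degrees in $S$ sum to $r|S|$, so these components are single vertices and $S$ has no other neighbors. Since $G$ is connected, it has even order $2|S|$, a contradiction.

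Thus each vertex is isolated by some matching. It is therefore missed by a maximal matching, which is maximum, and Gallai's lemma applies.
\end{proof}

The idea of studying what remains after a vertex is isolated comes from \cite{KPS} and \cite[Lemma 4]{Eiben}. The next lemma could be deduced from Sumner's theorem, as is done there, but one exchange of edges is enough.

\begin{lemma}\label{rest}
Let $G=(V,E)\in\G$, let $M$ be a matching isolating a vertex $v$, and let $R=V\setminus(V(M)\cup\{v\})$. If $R\ne\emptyset$ and $|\partial(R)|\le r$, then $R$ is a clique of size $r$, and so $|\partial(R)|=r$.
\end{lemma}

\begin{proof}
Let $H=G[R]$. A maximal matching of $H$ together with $M$ is a maximal matching of $G$ missing $v$. By Proposition~\ref{two}, every maximal matching of $H$ is therefore perfect.

Extend any edge $ab$ of $H$ to a perfect matching of $H$, and write $c'$ for the partner of a vertex $c$. If $c\ne b$ is a neighbor of $a$ in $H$, then replacing $ab$ and $cc'$ by $ac$ gives a matching of $H$ missing only $b$ and $c'$. It is not maximal, so $bc'\in E$. Hence the degree of $b$ in $H$ is at least that of $a$, and by symmetry the two are equal.

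So each component of $H$ is regular, of degree less than $r$ because $G$ is connected. Every vertex of $R$ thus has a neighbor outside $R$, and $2\le |R|\le|\partial(R)|\le r$. Now (\ref{cut}) gives $|R|=r$. Each vertex of $R$ then has one neighbor outside $R$ and $r-1$ inside.
\end{proof}

\section{Tight sets of graphs in $\G$}\label{sec3}

\subsection{Existence of a tight set}

\begin{proposition}\label{exist}
Every $G=(V,E)\in\G$ has a tight set.
\end{proposition}

\begin{proof}
Choose distinct nonadjacent vertices $x$ and $y$ so that $m=|N(x)\cup N(y)|$ is minimum. Since $\alpha(G)\ge3$, we have $m\le |V|-3$. Since $G$ is connected and not complete, some two nonadjacent vertices have a common neighbor, so $m\le 2r-1$.

No matching isolates both $x$ and $y$. By Lemma~\ref{tutte}, there are a set $S\supseteq\{x,y\}$ and $k=|S|-1$ odd components $C_1,\dots,C_k$ of $G-S$ contained in $N(x)\cup N(y)$. In particular,
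\begin{equation}\label{total}
|C_1|+\dots+|C_k|\le m .
\end{equation}

\step{Claim 1} $k\ne1$.

Suppose that $S=\{x,y\}$. The set $R=V\setminus(C_1\cup S)$ is nonempty, as $m\le|V|-3$. So $x$ or $y$ has a neighbor in $R$, and $|C_1|<m$. Two nonadjacent vertices of $C_1$ would have all their neighbors among the other $|C_1|$ vertices of $C_1\cup S$, contrary to the minimality of $m$. Hence $C_1$ is a clique.

Each vertex of $C_1$ has one or two neighbors in $S$. As $r$ and $|C_1|-1$ are even, it has two. Thus $G[C_1\cup S]$ is $K_{r+1}$ with the edge $xy$ removed, and $|\partial(R)|=2$. But any $v\in C_1$ is isolated by a perfect matching of $G[C_1\cup S]-v$, contradicting Lemma~\ref{rest}.

\step{Claim 2} $k\ne2$.

Suppose that $|S|=3$. Then $|C_i|\ge r-2$ for $i=1,2$. Both orders are odd and their sum is at most $2r-1$, so both equal $r-1$. By (\ref{cut}), at least $4(r-1)$ edges join $C_1\cup C_2$ to $S$. Hence $4(r-1)\le 3r$, contradicting $r\ge6$.

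\medskip
Thus $k\ge3$. Number the components so that $|C_1|\le\dots\le|C_k|$, and pick $c_1\in C_1$ and $c_2\in C_2$. By the minimality of $m$,
\[
m\le |N(c_1)\cup N(c_2)|\le (|C_1|-1)+(|C_2|-1)+|S|=|C_1|+|C_2|+k-1 .
\]
With (\ref{total}), this gives $|C_3|+\dots+|C_k|\le k-1$. The left side is a sum of $k-2$ odd positive integers, so each of them is $1$, and then $|C_1|=|C_2|=1$ as well. Therefore $C_1\cup\dots\cup C_k$ is an independent set of size $|S|-1$ whose neighbors lie in $S$. It is tight.
\end{proof}

\subsection{A tight set of size $r$}

Given a tight set $A$, we use the following notation in the rest of the proof:
\begin{itemize}[itemsep=0pt]
\item $S=N(A)$ and $R=V\setminus(A\cup S)$;
\item for $w\in S$, $f(w)$ is the number of neighbors of $w$ outside $A$.
\end{itemize}

\begin{lemma}\label{tight}
For any tight set $A$ of a graph $G\in\G$,
\begin{enumerate}
\item $|S|=|A|+1$, and for each $w\in S$, both $G[A\cup S]-w$ and $G[R]$ have perfect matchings;
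\item $\sum_{w\in S}f(w)=r$; and
\item every matching of $G-A$ covers at most two vertices of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Proposition~\ref{two}, $G-w$ has a perfect matching. It matches $A$ into $S\setminus\{w\}$, and hence onto this set, as $A$ is tight. Its other edges form a perfect matching of $G[R]$.

(ii). Exactly $r|A|$ edges join $A$ to $S$, so the sum is $r|S|-r|A|=r$.

(iii). Suppose that a matching $M$ of $G-A$ covers at least three vertices of $S$. These vertices have $f\ge1$. For $Z\subseteq S\setminus V(M)$, counting the edges between $Z$ and $A$ and using (ii) gives
\[
r|N(Z)\cap A|\ge r|Z|-\sum_{w\in Z}f(w)>r(|Z|-1).
\]
By Hall's theorem, $S\setminus V(M)$ can be matched into $A$. Adding these edges to $M$, we cover all of $S$ but at most $|S|-3=|A|-2$ vertices of $A$. Two vertices of $A$ are then isolated, contradicting Proposition~\ref{two}.
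\end{proof}

\begin{proposition}\label{size}
Every $G\in\G$ has a tight set of size $r$.
\end{proposition}

\begin{proof}
By Proposition~\ref{exist}, we may choose a smallest tight set $A$. Since $|S|\ge r$, we have $|A|\ge r-1$.

Suppose that $|A|\ge r+1$. Then $|S|\ge r+2$, so $f(w)=0$ for some $w\in S$ by Lemma~\ref{tight}~(ii). As $G$ is $r$-regular, $w$ has a non-neighbor $a\in A$, and $a$ has a non-neighbor $w'\in S\setminus\{w\}$. The set $\{a,w,w'\}$ is independent. By the choice of $A$, every nonempty $B\subseteq A\setminus\{a\}$ satisfies $|N(B)|\ge|B|+2$. So Hall's theorem matches $A\setminus\{a\}$ into, and hence onto, $S\setminus\{w,w'\}$. Together with a perfect matching of $G[R]$, this isolates $a$, $w$ and $w'$, contradicting Proposition~\ref{two}.

It remains to treat the case $|A|=r-1$, in which we show that $S$ is the required set. Here $|S|=r$, so each $w\in S$ is adjacent to all of $A$ and to exactly one other vertex $g(w)$. Note that $g(w)=w'\in S$ implies $g(w')=w$. Hence, if $g(w_1),g(w_2),g(w_3)$ were distinct, any two of the edges $w_ig(w_i)$ would be equal or disjoint, contrary to Lemma~\ref{tight}~(iii). Thus $g$ takes at most two values. If $G[S]$ had an edge, its ends would be two values of $g$, and any other vertex of $S$ would give a third. So $S$ is independent, and $|N(S)|\le|A|+2=|S|+1$.
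\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

Let $G\in\G$. By Proposition~\ref{size}, it has a tight set $A$ with $|A|=r$ and $|S|=r+1$. By regularity, each vertex of $A$ has exactly one non-neighbor in $S$, and each $w\in S$ has exactly $f(w)$ non-neighbors in $A$.

\step{Claim 1} $R=\emptyset$.

Suppose not. By Lemma~\ref{tight}~(ii), $|\partial(R)|\le r$ and $f(w)=0$ for some $w\in S$. A perfect matching of $G[A\cup S]-w$ isolates $w$, so $R$ is a clique of size $r$ by Lemma~\ref{rest}. Each vertex of $R$ thus has exactly one neighbor in $S$. At most two vertices of $S$ occur as such neighbors, by Lemma~\ref{tight}~(iii). More than one occurs, since every vertex of $S$ has a neighbor in $A$. Call the two vertices $p$ and $q$, where $q$ has distinct neighbors $z,z'\in R$.

Since $f(p)\ge 1$, the vertex $p$ has a non-neighbor $a\in A$, and $\{a,p,z\}$ is independent. By Lemma~\ref{tight}~(ii), $f$ vanishes on $S\setminus\{p,q\}$, so these $r-1$ vertices are adjacent to all of $A$. Match them onto $A\setminus\{a\}$, and add the edge $qz'$ and a perfect matching of the clique $R\setminus\{z,z'\}$. This isolates $a$, $p$ and $z$, contradicting Proposition~\ref{two}.

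\step{Claim 2} The edges of $G[S]$ form a star with $r/2$ edges.

By Claim 1 and Lemma~\ref{tight}~(ii) and (iii), $G[S]$ has $r/2$ edges, no two of them disjoint. So they form a star or a triangle. Suppose that they form a triangle $w_1w_2w_3$. Then $w_1$ has two non-neighbors $a,a'\in A$, while the $r-2$ vertices of $S\setminus\{w_1,w_2,w_3\}$ are adjacent to all of $A$. Match these vertices onto $A\setminus\{a,a'\}$ and add the edge $w_2w_3$. This isolates $a$, $a'$ and $w_1$, contradicting Proposition~\ref{two}.

\medskip
Let the star have center $u$ and leaves $w_1,\dots,w_{r/2}$. Each $w_i$ has exactly one non-neighbor $a_i\in A$, and the other vertices of $S\setminus\{u\}$ have none. Since a vertex of $A$ has only one non-neighbor in $S$, the vertices $a_i$ are distinct and adjacent to $u$. Hence $G-u$ is the complete bipartite graph with sides $A$ and $S\setminus\{u\}$, less the $r/2$ disjoint edges $a_iw_i$, and the $r$ ends of these edges are the neighbors of $u$. That is, $G\cong F_r$. \qed

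\section{Remarks}

The graph $F_r$ does belong to $\G$, and only equimatchability needs checking. Two nonadjacent vertices on opposite sides of the original $K_{r,r}$ have no common non-neighbor in $F_r$. So an independent set of size at least $3$ avoids one of the two sides. A maximal matching missing three or more vertices would therefore cover a whole side. It would then have at least $r$ edges, which is impossible as $F_r$ has only $2r+1$ vertices.

The bound $r\ge6$ is needed only in Claim 2 of Proposition~\ref{exist}; every other step is valid for $r=4$. The configuration excluded there occurs in the complement of $F_4$, one of the equimatchable graphs found in \cite{Akbari}. This graph has three independent vertices whose deletion leaves two triangles as components.

\end{document}
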